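\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\sE{{\mathscr E}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\sQ{{\mathscr Q}}
\def\sV{{\mathscr V}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Fitt{\operatorname{Fitt}}
\def\Gr{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Smoothing limit linear series]{A short proof of the smoothing theorem
for limit linear series on curves of pseudocompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

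\begin{abstract}
We give a short proof of Osserman's smoothing theorem for limit linear series
on curves of pseudocompact type, including its assertions on relative
dimension, openness and flatness. We show by a direct construction that every
limit linear series, refined or not, lifts to the generic fiber once poles are
allowed away from the nodes. The theorem then follows from Krull's height
theorem. Neither linked Grassmannians nor linked determinantal loci are needed.
\end{abstract}

\maketitle

\section{Introduction}

Eisenbud and Harris \cite{EH} introduced limit linear series to describe how a
linear series degenerates when a smooth curve specializes to a curve of compact
type. To prove existence results in this way, one must also be able to return
from the singular curve to the smooth one. Their smoothing theorem allows this
for refined limit linear series which vary in a family of the expected
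dimension. Osserman \cite{Os} extended the definition to nodal curves not of
compact type. He also proved a smoothing theorem, without the refinedness
hypothesis, for curves of pseudocompact type: those whose dual graph becomes a
tree when parallel edges are identified. Informally it reads as follows; the
precise version is Theorem \ref{thm:smoothing}.

\begin{thm}[Osserman]\label{thm:intro}
Suppose that the space of limit linear series of rank $r$ and degree $d$ on a
curve of pseudocompact type and genus $g$ has dimension
$$\rho=g+(r+1)(d-r-g)$$
at some point. Then that point is a limit of linear series on the nearby smooth
curves.
\end{thm}

The difficulty is to bound from below the dimension of a relative moduli space
defined by many dependent rank conditions. In \cite{Os}, a comparison with
multivanishing sequences first reduces the number of conditions. Those which
remain are treated by a theory of linked determinantal loci. That theory rests
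on the irreducibility of linked Grassmannians \cite{Os06}, the smoothness of a
universal space of pairs of matrices, and a theorem on codimension under
pullback from a regular scheme. Murray and Osserman \cite{MO} develop the same
approach to obtain Cohen--Macaulayness and further flatness results, which we
do not address. The work closest to ours is that of He and Zhang \cite{HZ}. By
classifying certain quiver representations and analyzing the resulting strata,
they show that a class of linked Grassmannians coincide with Mustafin
degenerations \cite{Ha}, that is, with closures of the diagonal in products of
Grassmannians. They deduce a smoothing criterion, which also applies to some
curves not of pseudocompact type.

We too use the closure of the diagonal, but we never need its equations or its
strata. Its dimension is evident, and the absence of poles cuts out limit
linear series in it by the expected number of equations. What has to be shown
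is that it contains every limit linear series. This amounts to the following
statement, which has no dimension hypothesis:
\begin{quote}
\emph{Every limit linear series is the limit of a space of rational sections on
the generic fiber whose poles stay away from the nodes.}
\end{quote}
We construct such a space directly. For two adjacent components, we pair off
bases of the two given spaces of sections and lift each pair separately
(\S\ref{sec:two}). We then patch along the tree with a partition of unity
(\S\ref{sec:tree}). Sections \ref{sec:defs} and \ref{sec:limits} contain the
definitions and three elementary lemmas, and the theorem is proved in
\S\ref{sec:smoothing}.

Several ingredients are borrowed. Adding poles and counting the conditions
needed to remove them goes back to \cite{EH}, and our ambient space and the
form of these conditions are those of \cite{Os}. Lemma \ref{lem:inject} is
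\cite[Proposition 3.3]{Os}, whose short proof we include. Spaces of leading
terms are used as in Amini and Baker \cite{AB}. Our paired bases are a weak
form of the adapted bases of \cite{EH} and \cite[Theorem 5.9]{Os}. Finally,
ramified base change is a familiar way to treat series which are not refined
\cite{EH,ENR}, and our use of $\sqrt t$ is the usual way to lift the singular
point of $xy=t$, as in \cite[Example 1.1]{Li}.

\subsection*{Conventions}
Curves are proper, geometrically reduced and geometrically connected. Nodal
curves have smooth components, and their nodes and components are defined over
the base field. Throughout, $R$ is a discrete valuation ring (DVR) with
uniformizer $t$ and residue field $k$, and $B=\Spec R$. The subscripts $\eta$
and $0$ denote generic and special fibers.

Besides Krull's height theorem and the basic theory of cohomology and Picard
schemes of curves, we use three standard facts from \cite{EGA}.
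\begin{itemize}
\item A specialization in a Noetherian scheme is realized by a map from the
spectrum of a DVR (II, 7.1.9).
\item Every extension of $k$ is the residue field of a complete DVR containing
$R$ and having uniformizer $t$ ($0_{\mathrm{III}}$, 10.3.1).
\item The \emph{dimension formula}: if $Y$ is integral, of finite type and
dominant over $B$, and $y$ is a closed point of $Y_0$, then
$\dim\sO_{Y,y}=\dim Y_\eta+1$ (IV, 5.6.5).
\end{itemize}

\section{Fundamental definitions}\label{sec:defs}

We recall the definitions of \cite[\S\S2, 3, 5]{Os}, in notation adapted to a
fixed family. Our $X$ and $X_0$ are denoted there by $\widetilde X$ and
$\widetilde X_0$.

\begin{sit}\label{sit:family}
Let $X\to B$ be flat and proper, with $X$ regular and $X_\eta$ a smooth curve
of genus $g$. Assume that $X_0$ is obtained from a nodal curve with dual graph
$\Gamma$ and components $Z_v$, $v\in V(\Gamma)$, by inserting a \textbf{chain}
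of projective lines at each node. A chain with no lines is just the node.
Assume that every component of $X_0$ is met by a section, and fix a section
$P_v$ through each $Z_v$. Finally, assume that the graph $\bar\Gamma$ obtained
by identifying parallel edges of $\Gamma$ is a tree.
\end{sit}

Since $X$ is regular, the $P_v$ avoid the nodes and are disjoint.

\begin{defn}
A multidegree on $X_0$ is \textbf{admissible} if on each chain the degrees are
nonnegative and sum to $0$ or $1$. An admissible multidegree is
\textbf{concentrated} at $v$ if $V(\Gamma)$ has an ordering beginning with $v$
in which, for each $u\ne v$, the degree on $Z_u$ is less than the number of
chains of degree $0$ joining $u$ to earlier vertices.
\end{defn}

The number of these chains is the amount by which the negative twists at the
earlier vertices lower the degree on $Z_u$, so this is the condition of
\cite{Os}.

Fix an admissible multidegree $w_0$ of total degree $d$. For a function
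$a:V(\Gamma)\to\ZZ$, twisting $a(v)$ times at each $v$ means tensoring with
$\sO_X(A_a)$. Here $A_a$ is the unique divisor supported on $X_0$ which has
coefficient $a(v)$ on each $Z_v$ and takes $w_0$ to an admissible multidegree
$w(a)$. Raising $a(v)$ by one adds to $A_a$ the component $Z_v$ and, on each
adjacent chain of degree $1$, the lines from $Z_v$ up to and including the line
of degree $1$. We have $A_a\le A_{a'}$ for $a\le a'$, and $A_{a+1}=A_a+X_0$.
The multidegree $w(a)$ determines $a$ up to a constant.

\begin{notn}
For a line bundle $\sL$ of multidegree $w_0$ on $X$ or on $X_0$, put
$\sL_a=\sL\otimes\sO_X(A_a)$. Let $f_{a,a'}:\sL_a\to\sL_{a'}$ be induced by
$$t^{\max(a-a')}:\sO_X(A_a)\to\sO_X(A_{a'}).$$
Near $Z_v$ and away from the nodes, multiplication by $t^{a(v)}$ identifies
$\sO_X(A_a)$ with $\sO_X$. A rational section $s$ of $\sL_a|_{X_0}$ therefore
restricts to a rational section of $\sL|_{Z_v}$, which we denote by $s^v$.
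\end{notn}

Directly from these definitions,
\begin{equation}\label{eq:max}
f_{a,a'}(s)^u=s^u\quad\text{if $a-a'$ attains its maximum at $u$.}
\end{equation}

\begin{sit}\label{sit:twists}
As in \cite[Situation 5.4]{Os}, fix functions $a_v$, for $v\in V(\Gamma)$, with
the following properties.
\begin{itemize}
\item[(I)] The multidegree $w(a_v)$ is concentrated at $v$.
\item[(II)] Suppose $v,v'$ are adjacent, and let $S$ be the set of vertices on
the same side as $v$ of the edge $vv'$ of $\bar\Gamma$. Then, up to a constant,
$a_{v'}=a_v+b\one_S$ for some integer $b\ge0$.
\end{itemize}
\end{sit}

Summing (II) along the path from $v$ to any $u$ expresses $a_v-a_u$, up to a
constant, as a sum of terms $-b\one_S$ with $u\notin S$. Hence \eqref{eq:max}
gives
\begin{equation}\label{eq:vu}
f_{a_v,a_u}(s)^u=s^u\quad\text{for all $u,v$.}
\end{equation}

\begin{lem}\label{lem:inject}
If $w(a)$ is concentrated at $v$, then $s\mapsto s^v$ is injective on
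$H^0(X_0,\sL_a)$.
\end{lem}

\begin{proof}
Suppose $s^v=0$. If $s$ vanishes at one end of a chain of degree $0$, it
vanishes at the other. Proceeding in the given ordering, we find that on each
$Z_u$ the section $s$ has more zeros than its degree, and so vanishes. By
admissibility, a section vanishing at both ends of a chain vanishes on the
chain. Thus $s=0$.
\end{proof}

\begin{defn}\label{def:lls}
A \textbf{limit linear series} is a line bundle $\sL$ of multidegree $w_0$ on
$X_0$, together with $(r+1)$-dimensional subspaces
$V_v\subseteq H^0(X_0,\sL_{a_v})$, such that for every $a$ the space
$$N_a=\ker\Big(H^0(X_0,\sL_a)\xrightarrow{(f_{a,a_v})_v}
\bigoplus_v H^0(X_0,\sL_{a_v})/V_v\Big)$$
has dimension at least $r+1$. We write $V^v=\{s^v:s\in V_v\}$.
\end{defn}

By Lemma \ref{lem:inject}, each $V^v$ has dimension $r+1$.

The same rank conditions define a closed subscheme $G$ of the $B$-scheme of all
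tuples $(\sL,(V_v)_v)$. Explicitly, $N_a$ is a functor of the form
$\Hom(\sQ_a,-)$ with $\sQ_a$ coherent, and $G$ is cut out by the Fitting ideals
$\Fitt_r\sQ_a$. This is the scheme $\widetilde G^r_{\bar w_0}$ of \cite{Os}. It
is of finite type over $B$. Over $\eta$ the maps $f_{a,a'}$ are isomorphisms,
and the conditions say that all the $V_v$ coincide. The points of $G_\eta$ are
thus the linear series of rank $r$ and degree $d$ on $X_\eta$.

\begin{rem}\label{rem:compare}
In \cite[Theorem 6.1]{Os}, the fiber $G_0$ is identified with a scheme
$G^r_{\bar w_0}$ which records the subspaces
$V^v\subseteq H^0(Z_v,\sL_{a_v})$ in place of the $V_v$. We recall why the two
agree. By Lemma \ref{lem:inject}, restriction to $Z_v$ is injective in
multidegree $w(a_v)$ after any base change. So the $V_v$ and their restrictions
define the same functors $N_a$, and the same Fitting ideals. Conversely, take a
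family $(\sL,(V^v)_v)$ satisfying the rank conditions. At every point $N_{a_v}$
injects into $V^v$, so $\Fitt_{r+1}\sQ_{a_v}=(1)$, while $\Fitt_r\sQ_{a_v}=0$.
Hence $\sQ_{a_v}$ is locally free of rank $r+1$, and $N_{a_v}$ is the unique
subbundle $V_v$ restricting to $V^v$.
\end{rem}

\section{Sections with poles}\label{sec:limits}

Put $D=m\sum_vP_v$, where $m$ will be large, and
$U=X\smallsetminus\bigcup_vP_v$. We first note that individual sections lift
once poles are allowed.

\begin{lem}\label{lem:lift}
Let $\sM$ be a line bundle of admissible multidegree on $X_0$. Then
$H^1(X_0,\sM(D))=0$ for all $m$ exceeding a bound which depends only on the
multidegree. If $\sM$ is defined on $X$, then $H^0(U,\sM)\to H^0(U_0,\sM)$ is
surjective.
\end{lem}

\begin{proof}
For large $m$, the bundle $\omega_{X_0}\otimes\sM^{-1}(-D)$ has negative degree
on each $Z_v$ and nonpositive degree on each inserted line. It therefore has no
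nonzero sections, and duality gives the first assertion. By Nakayama's lemma
$H^1(X,\sM(D))=0$, so $H^0(X,\sM(D))\to H^0(X_0,\sM(D))$ is surjective. Now take
the union over $m$.
\end{proof}

Next we consider limits of spaces of sections with poles. Let $R'$ be any DVR
dominating $R$, put $X'=X\otimes_RR'$, and let $\sL$ be a line bundle of
multidegree $w_0$ on $X'$. We continue to write $X_0$ and $Z_v$ after extending
the residue field. The scheme $X'$ is integral, and is smooth over $R'$ at the
generic point of $Z_v$. So rational sections $\sigma$ of $\sL$ have an order of
vanishing $\nu_v(\sigma)$ along $Z_v$, which we normalize by $\nu_v(t)=1$. When
$\nu_v(\sigma)\ge0$, we write $\sigma|_v$ for the induced rational section of
$\sL|_{Z_v}$.

\begin{notn}
For a subspace $W\subseteq H^0(X'_\eta,\sL(D))$, define its space of
\textbf{leading terms} at $v$ and its \textbf{limit} in multidegree $w(a)$ by
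\begin{align*}
W^v&=\{\sigma|_v:\sigma\in W,\ \nu_v(\sigma)\ge0\},\\
W_a&=\text{the image of }W\cap H^0(X',\sL_a(D))\text{ in }H^0(X_0,\sL_a(D)).
\end{align*}
\end{notn}

A linear relation in $W$ can be scaled so that its coefficients lie in $R'$ and
one of them is a unit. Thus sections with independent restrictions at $v$ are
independent. Also, $W\cap H^0(X',\sL_a(D))$ is a lattice in $W$, and $W_a$ is
its reduction modulo the maximal ideal. Consequently
\begin{equation}\label{eq:dims}
\dim W^v\le\dim W=\dim W_a.
\end{equation}
Since $W$ is stable under multiplication by powers of $t$, we have
$f_{a,a'}(W_a)\subseteq W_{a'}$, and $s^v\in W^v$ for all $s\in W_a$.

\begin{lem}\label{lem:poles}
Suppose that $\dim W=r+1$ and that, for each $v$, no element of $W_{a_v}$ has a
pole at $P_v$. Then $W_a\subseteq H^0(X_0,\sL_a)$ for every $a$, and
$(\sL|_{X_0},(W_{a_v})_v)$ is a limit linear series.
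\end{lem}

\begin{proof}
Let $s\in W_{a_v}$. For any $u$ we have $f_{a_v,a_u}(s)\in W_{a_u}$, so by
\eqref{eq:vu} the section $s$ has no pole at $P_u$. Thus
$W_{a_v}\subseteq H^0(X_0,\sL_{a_v})$. The map $W_{a_v}\to W^v$ is then
injective by Lemma \ref{lem:inject}, and so bijective by \eqref{eq:dims}. Hence
no element of $W^v$ has a pole at $P_v$. As this holds for all $v$, we get
$W_a\subseteq H^0(X_0,\sL_a)$ for all $a$. Finally, $W_a$ is an
$(r+1)$-dimensional subspace of $N_a$.
\end{proof}

\section{The case of two adjacent components}\label{sec:two}

We now start from a limit linear series and look for a space $W$ whose leading
terms are the $V^v$. In this section we achieve this at the two ends of one
edge. The only linear algebra we need is the following.

\begin{lem}\label{lem:bases}
Let $V,V'$ be vector spaces of dimension $r+1$ over an infinite field, and let
$p,p'$ be the two projections of $V\oplus V'$. Let
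$C_0,\dots,C_b\subseteq V\oplus V'$ be subspaces of dimension at least $r+1$,
with $p(C_0)=V$ and $p'(C_b)=V'$. Then there are bases $s_0,\dots,s_r$ of $V$
and $s'_0,\dots,s'_r$ of $V'$ such that for each $j$, either
\begin{itemize}
\item[(I)] $(s_j,s'_j)\in C_i$ for some $i$, or
\item[(II)] $(s_j,0)\in C_{i-1}$ and $(0,s'_j)\in C_i$ for some $i\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Given $j$, let $i$ be minimal with $\dim p'(C_i)\ge j+1$. If
$\dim p(C_i)\ge r+1-j$, put $F_j=C_i$. Otherwise $i\ge1$, and we put
$$F_j=(C_{i-1}\cap V)\oplus(C_i\cap V').$$
In either case
$$\dim p(F_j)\ge r+1-j,\qquad\dim p'(F_j)\ge j+1.$$
In the second case this follows by rank--nullity from $\dim p'(C_{i-1})\le j$
and $\dim p(C_i)\le r-j$.

Consider tuples $(s_j,s'_j)_j\in\prod_jF_j$. Choosing the entries in increasing
order of $j$, we can make the $s'_j$ independent. Choosing them in decreasing
order, we can make the $s_j$ independent. These are two nonempty open
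conditions on an affine space over an infinite field, so some tuple satisfies
both.
\end{proof}

\begin{sit}\label{sit:lift}
Suppose that $k$ is infinite, that $\sL$ is a line bundle of multidegree $w_0$
on $X$, and that $(\sL|_{X_0},(V_v)_v)$ is a limit linear series. Put
$R'=R[\tau]$ with $\tau^2=t$, and $U'=U\otimes_RR'$. For $T\subseteq V(\Gamma)$,
a \textbf{lift over $T$} is an $(r+1)$-dimensional subspace
$W\subseteq H^0(U'_\eta,\sL)$ such that $W^v=V^v$ for all $v\in T$.
\end{sit}

By \eqref{eq:dims}, the span $W$ of $r+1$ sections is a lift over a nonempty
set $T$ as soon as $W^v\supseteq V^v$ for all $v\in T$.

\begin{prop}\label{prop:edge}
In Situation \ref{sit:lift}, if $v$ and $v'$ are adjacent, there is a lift over
$\{v,v'\}$.
\end{prop}

\begin{proof}
With $S$ and $b$ as in Situation \ref{sit:twists}, put $c_i=a_v+i\one_S$ for
$0\le i\le b$. For $s\in N_{c_i}$, equation \eqref{eq:max} gives
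$$s^u=f_{c_i,a_v}(s)^u\ \text{ for }u\in S,\qquad
s^u=f_{c_i,a_{v'}}(s)^u\ \text{ for }u\notin S.$$
So $s\mapsto(s^v,s^{v'})$ maps $N_{c_i}$ into $V^v\oplus V^{v'}$; let $C_i$ be
its image. The map is injective. Indeed, if $s^v$ and $s^{v'}$ vanish, so do
$f_{c_i,a_v}(s)$ and $f_{c_i,a_{v'}}(s)$ by Lemma \ref{lem:inject}. Then $s$
vanishes on every $Z_u$, and hence on the chains. Thus $\dim C_i\ge r+1$. The
same lemma shows that $N_{c_0}\to V^v$ and $N_{c_b}\to V^{v'}$ are injective,
and so surjective. We may therefore choose bases $s_j,s'_j$ as in Lemma
\ref{lem:bases}.

It suffices to find, for each $j$, a section $\sigma_j\in H^0(U'_\eta,\sL)$
having one scalar multiple which restricts to $s_j$ at $v$, and another which
restricts to $s'_j$ at $v'$. Let $i$ be the index attached to $j$, and put
$\alpha=c_i(v)$ and $\beta=c_i(v')$. In case (I), use Lemma \ref{lem:lift} to
lift the corresponding element of $N_{c_i}$ to $\sigma_j\in H^0(U,\sL_{c_i})$.
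Then $(t^\alpha\sigma_j)|_v=s_j$ and $(t^\beta\sigma_j)|_{v'}=s'_j$.

In case (II), lift the two elements in the same way, to
$\phi\in H^0(U,\sL_{c_{i-1}})$ and $\psi\in H^0(U,\sL_{c_i})$. These are
defined over $R$, so their orders of vanishing are integers, and
\begin{align*}
(t^{\alpha-1}\phi)|_v&=s_j,&\nu_{v'}(t^\beta\phi)&\ge1,\\
\nu_v(t^\alpha\psi)&\ge1,&(t^\beta\psi)|_{v'}&=s'_j.
\end{align*}
Put $\sigma_j=\phi+\tau\psi$. Since $\tau$ has order $1/2$, we get
$(t^{\alpha-1}\sigma_j)|_v=s_j$ and $(\tau^{-1}t^\beta\sigma_j)|_{v'}=s'_j$.
\end{proof}

\section{The pseudocompact-type case}\label{sec:tree}

Because we have not bounded the order of the poles, we may multiply sections by
functions on $U$. This lets us patch the lifts just constructed.

\begin{thm}\label{thm:lift}
In Situation \ref{sit:lift}, there is a lift $W$ over $V(\Gamma)$. For all
large $m$, it lies in $H^0(X'_\eta,\sL(D))$ and satisfies $W_{a_v}=V_v$ for
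every $v$.
\end{thm}

\begin{proof}
We construct lifts over larger and larger subtrees $T$ of $\bar\Gamma$. For a
single vertex $v$, apply Lemma \ref{lem:lift} to a basis of $V_v$. Now let $W$
be a lift over $T$, let $v'\notin T$ be adjacent to $v\in T$, and let $W'$ be a
lift over $\{v,v'\}$, given by Proposition \ref{prop:edge}. Choose
$\sigma_0,\dots,\sigma_r\in W$ and $\sigma'_0,\dots,\sigma'_r\in W'$ restricting
at $v$ to the same basis of $V^v$. These are bases of $W$ and $W'$.

Let $S\supseteq T$ be the side of the edge $vv'$ containing $v$. Define a
regular function on $U_0$ as follows. It is $1$ on the $Z_u$ with
$u\in S\smallsetminus\{v\}$ and on the chains meeting them. It is $0$ on the
$Z_u$ with $u\notin S$ and on the chains meeting them. No chain receives both
values, since $\bar\Gamma$ is a tree. On the affine curve $Z_v\cap U_0$, take
any regular function with the values thus prescribed at the nodes. By Lemma
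\ref{lem:lift}, this function lifts to some $h\in H^0(U,\sO_X)$. The function
$h_n=1-(1-h^n)^n$ then satisfies
$$\nu_v(h_n)\ge0,\qquad\nu_{v'}(h_n)\ge n,\qquad
\nu_u(1-h_n)\ge n\ \text{ for }u\in T\smallsetminus\{v\}.$$
Let $W''$ be the span of the sections
$$\sigma''_j=h_n\sigma_j+(1-h_n)\sigma'_j.$$

We claim that for large $n$ this is a lift over $T\cup\{v'\}$. At $v$ we have
$\sigma''_j|_v=\sigma_j|_v$. For $u\in T\smallsetminus\{v\}$, fix $r+1$ linear
combinations $\sum_j\lambda_j\sigma_j$ whose restrictions at $u$ span $V^u$.
For each of them,
$$\sum_j\lambda_j\sigma''_j-\sum_j\lambda_j\sigma_j
=(1-h_n)\sum_j\lambda_j(\sigma'_j-\sigma_j)$$
has positive order along $Z_u$ when $n$ is large. Hence
$(W'')^u\supseteq V^u$. The same argument applies at $v'$, using $W'$ and
$\sigma''_j-\sigma'_j=h_n(\sigma_j-\sigma'_j)$. This proves the claim and
completes the induction.

Finally, let $W$ be a lift over $V(\Gamma)$. Being finite-dimensional, it lies
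in $H^0(X'_\eta,\sL(D))$ for large $m$. For $s\in W_{a_v}$ we have
$s^v\in V^v$, so $s$ has no pole at $P_v$. Lemma \ref{lem:poles} gives
$W_{a_v}\subseteq H^0(X_0,\sL_{a_v})$, and Lemma \ref{lem:inject} then gives
$W_{a_v}\subseteq V_v$. Both spaces have dimension $r+1$.
\end{proof}

\section{The smoothing theorem}\label{sec:smoothing}

We can now prove \cite[Theorem 6.1]{Os}. Its statement uses the language of
\cite[Definition 3.1]{Os13}. For $G$ to have universal relative dimension at
least $\rho$ over $B$, it is enough that the following hold. For every
irreducible locally Noetherian $B$-scheme $T$, and every irreducible component
$G'$ of $G\times_BT$, with generic point lying over $\xi\in T$,
\begin{equation}\label{eq:reldim}
\dim G'_\xi-\dim\sO_{T,\xi}\ge\rho.
\end{equation}

\begin{thm}\label{thm:smoothing}
In Situations \ref{sit:family} and \ref{sit:twists}, the following hold.
\begin{itemize}
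\item[(a)] Each irreducible component of $G$ either dominates $B$ and has
generic fiber of dimension at least $\rho$, or lies in $G_0$ and has dimension
at least $\rho+1$.
\item[(b)] The scheme $G$ has universal relative dimension at least $\rho$ over
$B$.
\item[(c)] If $G_0$ has dimension $\rho$ at a point $x$, then $x$ is a limit of
linear series on the geometric generic fiber, and $G\to B$ is universally open
at $x$.
\item[(d)] If in addition $G_0$ is reduced at $x$, then $G\to B$ is flat at $x$.
\end{itemize}
\end{thm}

The first assertion of \cite[Theorem 6.1]{Os} begins with a family which need
not be regular, and passes to a regular one by base change and blowups. This
only extends the base field of the generic fiber, so that assertion is covered
by (c).

\begin{proof}
(a) The scheme $\Pic^{w_0}(X/B)$ is smooth over $B$ of relative dimension $g$.
Let $\sM$ be a universal line bundle, and let $q$ be the projection from
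$\Pic^{w_0}(X/B)\times_BX$ to the first factor. For large $m$, Lemma
\ref{lem:lift} and Riemann--Roch show that each $\sE_v=q_*\sM_{a_v}(D)$ is
locally free of rank $d+\deg D+1-g$, and commutes with base change. Let $H$ be
the fiber product over $\Pic^{w_0}(X/B)$ of the Grassmann bundles
$\Gr(r+1,\sE_v)$, with universal subbundles $\sV_v$. Then $G$, which does not
depend on $m$, is a closed subscheme of $H$.

Over $\eta$ the $\sE_v$ coincide. Let $Y\subseteq H$ be the closure of the
diagonal of $H_\eta$. It is integral, and
$$\dim Y_\eta=g+(r+1)(d+\deg D-g-r)=\rho+(r+1)\deg D.$$
Let $Y'\subseteq Y$ be the common zero locus of the maps
$$\sV_v\to q_*\big(\sM_{a_v}(D)|_{mP_v}\big).$$
The targets have rank $m$, so $Y'$ is locally defined in $Y$ by $(r+1)\deg D$
equations. As sets, $Y'_\eta=G_\eta$. By Krull's theorem, every component of
$G_\eta$ has dimension at least $\rho$.

We also have $Y'_0\subseteq G_0$ as sets. Indeed, a point of $Y'_0$ is a
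specialization, along some DVR, of a point $(\sL,W)$ of the diagonal. Its
subspaces are therefore the $W_{a_v}$, and the equations of $Y'$ are exactly
the hypothesis of Lemma \ref{lem:poles}.

Now let $C$ be a component of $G$ contained in $G_0$, and let $y$ be a closed
point of $C$ lying on no other component. Pass to a complete DVR containing
$R$, with uniformizer $t$, whose residue field is an algebraic closure of
$k(y)$. Situation \ref{sit:family} is preserved, and the line bundle of $y$
extends over this DVR because $\Pic^{w_0}(X/B)$ is smooth. For large $m$,
Theorem \ref{thm:lift} exhibits $y$ as a specialization of a point of the
diagonal. Thus $y\in Y$. Since the sections making up $y$ have no poles, in
fact $y\in Y'$. Krull's theorem and the dimension formula give
$$\dim C=\dim\sO_{G,y}\ge\dim\sO_{Y',y}\ge\dim\sO_{Y,y}-(r+1)\deg D=\rho+1.$$

The remaining parts are formal consequences of (a).

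(b) In \eqref{eq:reldim}, $G'$ is a component of $C\times_BT$ for some
component $C$ of $G$, taken with its reduced structure. If $C$ dominates $B$,
it is flat over $B$ with fibers of pure dimension at least $\rho$, and so $\xi$
is the generic point of $T$. Otherwise $C\times_BT$ is flat over the zero
scheme of $t$ in $T$, with fibers of pure dimension at least $\rho+1$. Then
$\xi$ is a generic point of that zero scheme, so $\dim\sO_{T,\xi}\le1$. In both
cases \eqref{eq:reldim} holds.

(c) By (a), every component of $G$ through $x$ dominates $B$. So
$G_{\mathrm{red}}$ is flat over $B$ near $x$, and hence $G\to B$ is universally
open near $x$. Also, $x$ is a specialization of a point of $G_\eta$, that is,
the limit of a linear series on a base extension of $X_\eta$. If $x$ is closed,
a finite extension suffices. Indeed, on a component through $x$, complete $t$
to a system of parameters at $x$. The other parameters cut out a curve through
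$x$ dominating $B$, whose generic fiber is finite by the dimension formula.

(d) Let $I$ be the nilradical of $A=\sO_{G,x}$. Since $A/tA$ is reduced,
$I\subseteq tA$. By the proof of (c), $t$ is not a zero divisor on $A/I$, so
$I=tI$. By Nakayama's lemma $I=0$, and $A$ is flat over $R$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:lift} uses the rank conditions of Definition
\ref{def:lls} only for the twists $c_i$ lying between $a_v$ and $a_{v'}$, with
$v,v'$ adjacent. By Lemma \ref{lem:poles}, these conditions imply all the
others. For the special fiber of a family as above, the equivalence of (a) and
(b) in \cite[Theorem 5.9]{Os} is thus a consequence of the construction,
whereas it is an input to the original proof.
\end{rem}

\end{document}
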